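\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BNorm}[2]{\Big\|#1\Big\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\bmo}{\operatorname{bmo}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
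\newcommand{\calW}{\mathcal{W}}

\numberwithin{equation}{section}
\allowdisplaybreaks
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Multi-parameter commutators in the full range]{Off-diagonal estimates for multi-parameter commutators in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a non-degenerate bi-parameter Calder\'on--Zygmund operator $T$ we characterize the boundedness of
\[
[b,T]\colon L^{p_1}L^{p_2}\to L^{q_1}L^{q_2}
\]
for all exponents in $(1,\infty)$, which settles the two cases left open by Oikari. The result follows from one formula that holds for commutators of any order, in any number of parameters, and between any two Banach function spaces such that the strong maximal operator is bounded on them and on their duals. The symbol is only assumed to be measurable, and the upper bound uses only the weighted $L^2$ estimates of $T$.
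\end{abstract}

\maketitle

\section{Introduction and preliminaries}

If $T$ is a non-degenerate Calder\'on--Zygmund operator on $\R^d$ and $p,q\in(1,\infty)$, then the commutator $[b,T]f=bTf-T(bf)$ satisfies
\[
\Norm{[b,T]}{L^p\to L^q}\sim
\begin{cases}
\Norm{b}{\BMO}, & p=q,\\
\Norm{b}{\dot C^{0,\alpha}}, & p<q,\quad \alpha=d(1/p-1/q),\\
\inf_{c\in\C}\Norm{b-c}{L^r}, & p>q,\quad 1/r=1/q-1/p.
\end{cases}
\]
The three lines go back to Coifman, Rochberg and Weiss \cite{CRW}, Janson \cite{Janson} and Hyt\"onen \cite{Hy}, respectively. Their counterparts with two Muckenhoupt weights originate with Bloom \cite{Bloom} for $p=q$, Hyt\"onen, Oikari and Sinko \cite{HOS} for $p<q$, and H\"anninen, Lorist and Sinko \cite{HLS} for $p>q$.

For bi-parameter operators on $\R^{d_1}\times\R^{d_2}$ the diagonal case is governed by the little $\bmo$ space, also with two weights; see Holmes, Petermichl and Wick \cite{HPW} and Li, Martikainen and Vuorinen \cite{LMV}. Oikari \cite{Oik} took up the problem of $L^{p_1}_{x_1}L^{p_2}_{x_2}\to L^{q_1}_{x_1}L^{q_2}_{x_2}$ boundedness. Each pair $p_i,q_i$ can be ordered in three ways, and he solved seven of the resulting nine cases. Write $N$ for the norm of the commutator and $1/r_i=1/q_i-1/p_i$. For $p_1>q_1$ and $p_2=q_2$ he proved
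\begin{equation}\label{eq:gap}
\inf_{c\in\C}\Norm{b-c}{L^\infty_{x_2}L^{r_1}_{x_1}}\lesssim N\lesssim\inf_{c\in\C}\Norm{b-c}{L^{r_1}_{x_1}L^\infty_{x_2}}.
\end{equation}
For $p_1>q_1$ and $p_2>q_2$ he proved $N\lesssim\inf_c\Norm{b-c}{L^{r_1}_{x_1}L^{r_2}_{x_2}}$, with a matching lower bound when $p_1=p_2$ and $q_1=q_2$. To our knowledge these two cases have remained open.

We complete the characterization, and do so for the commutators $T^1_b=[b,T]$ and $T^k_b=[b,T^{k-1}_b]$ of all orders. Let $\osc(b;R)=\fint_R\abs{b-\ave{b}_R}$ and
\[
b^\sharp(x_1)=\sup_{I\ni x_1}\sup_J\osc(b;I\times J),\qquad x_1\in\R^{d_1},
\]
where $I\subset\R^{d_1}$ and $J\subset\R^{d_2}$ are cubes.

\begin{thm}\label{thm:table}
Let $T$ be a non-degenerate bi-parameter Calder\'on--Zygmund operator, let $k\ge1$, and let $b\colon\R^{d_1}\times\R^{d_2}\to\C$ be measurable. Given $p_i,q_i\in(1,\infty)$, put $\alpha_i=d_i(1/p_i-1/q_i)$ and $1/r_i=1/q_i-1/p_i$. Then
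\[
T^k_b\colon L^{p_1}_{x_1}L^{p_2}_{x_2}\to L^{q_1}_{x_1}L^{q_2}_{x_2}
\]
is bounded if and only if $b$ has the form given in the table and the quantity displayed there is finite. That quantity is comparable to $\|T^k_b\|^{1/k}$.
\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|c|c|c}
 & $p_1<q_1$ & $p_1=q_1$ & $p_1>q_1$\\ \hline
$p_2<q_2$ & $b$ constant & $b=\beta(x_2)$, $\Norm{\beta}{\dot C^{0,\alpha_2/k}}$ & $b$ constant\\ \hline
$p_2=q_2$ & $b=\beta(x_1)$, $\Norm{\beta}{\dot C^{0,\alpha_1/k}}$ & $\Norm{b}{\bmo}$ & $\Norm{b^\sharp}{L^{kr_1}(\R^{d_1})}$\\ \hline
$p_2>q_2$ & $b$ constant & $\inf_c\Norm{b-c}{L^\infty_{x_1}L^{kr_2}_{x_2}}$ & $\inf_c\Norm{b-c}{L^{kr_1}_{x_1}L^{kr_2}_{x_2}}$
\end{tabular}
\end{center}
\end{thm}

For $k=1$ the new entries are the last two in the right-hand column. The condition $b^\sharp\in L^{r_1}$ lies strictly between the two conditions in \eqref{eq:gap}, so neither of those is the answer; see Proposition \ref{prop:strict}.

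All nine entries come from one formula. We state it on $\R^d=\R^{d_1}\times\dots\times\R^{d_m}$, with $m\ge1$ arbitrary. Call a Banach function space $X$ \emph{admissible} if the strong maximal operator $\M$ is bounded on $X$ and on its K\"othe dual $X'$. For two such spaces let
\[
\Norm{F}{X\cdot Y'}=\inf\big\{\Norm{f}{X}\Norm{g}{Y'}:\ f,g\ge0,\ \abs{F}\le fg\big\},
\]
and define
\[
\calO_k(b;X\cdot Y')=\sup\frac{\sum_Rc_R\abs{R}\osc(b;R)^k}{\Norm{\sum_Rc_R1_R}{X\cdot Y'}},\qquad
\M_{b,k}f=\sup_R\osc(b;R)^k\ave{\abs{f}}_R1_R.
\]
Here $R$ runs over rectangles, and the first supremum is over finitely supported nonzero families $c_R\ge0$. If $b\notin L^1_{\loc}$, all quantities built from its oscillations are taken to be infinite.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be admissible, let $T$ be $A_2$-bounded and non-degenerate (Definitions \ref{def:A2} and \ref{def:nd}), let $k\ge1$, and let $b\colon\R^d\to\C$ be measurable. Then
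\[
\Norm{T^k_b}{X\to Y}\sim\Norm{\M_{b,k}}{X\to Y}\sim\calO_k(b;X\cdot Y').
\]
The upper bound for $T^k_b$ does not require non-degeneracy.
\end{thm}

In particular, the norm depends on $X$ and $Y$ only through the product $X\cdot Y'$. In Section \ref{sec:bounds} we evaluate the formula for all unweighted mixed-norm spaces in $m$ parameters, and for weighted ones whenever $p_i\le q_i$ for all $i$ or $p_i\ge q_i$ for all $i$. This includes $L^p(\mu)\to L^q(\lambda)$ for all $p,q\in(1,\infty)$ and all multi-parameter weights $\mu\in A_p$, $\lambda\in A_q$. For the remaining weighted mixed-norm spaces we do not simplify the formula further.

The upper bound rests on the following result, in which $T$ need not have a kernel. We write $\Norm{b}{\bmo(\nu)}=\sup_R\osc(b;R)/\ave{\nu}_R$, and $\bmo=\bmo(1)$.

\begin{thm}\label{thm:bloom}
Let $T$ be $A_2$-bounded, let $\mu,\lambda\in A_2$, and put $\nu=(\mu/\lambda)^{1/(2k)}$. Then
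\[
\Norm{T^k_b}{L^2(\mu)\to L^2(\lambda)}\le C\Norm{b}{\bmo(\nu)}^k,
\]
where $C$ depends only on $T$, $k$, $d$ and an upper bound for $[\mu]_{A_2}$ and $[\lambda]_{A_2}$.
\end{thm}

For bi-parameter Calder\'on--Zygmund operators this estimate was proved in \cite{HPW,LMV} by dyadic representation; see Airta \cite{Airta} for more parameters. In one parameter, Laukkarinen and Lorist \cite{LL} recently showed that one-weight estimates for a general $T$ imply two-weight estimates for $[b,T]$. Their argument passes through sparse domination, whose usual form fails for rectangles \cite{BCOR}. We instead decompose according to the \emph{values} of $b$ and $\nu$ and use a different $A_2$ weight on each piece. This replaces the conjugation by $e^{zb}$ in \cite{CRW}.

On the side of lower bounds, the use of separated rectangles and random signs is taken from \cite{Hy,Oik}. Higher-order commutators with complex symbols were first treated by J.~Li and K.~Li \cite{LiLi}, who work in one parameter with $p=q$ and point out that their method extends to more parameters. Our Lemma \ref{lem:test} is an estimate of the same kind, with a different proof that needs no integrability of $b$. Functionals of the shape $\calO_1$, with cubes or balls in place of rectangles, appear in \cite{AHLMO,ZHYY}. The operator $\M_{b,k}$ is what allows us to pass from such a functional to mixed norms.

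The rest of this section contains the definitions. The tools for the lower bound are in Section \ref{sec:test}. Theorems \ref{thm:table} and \ref{thm:main} are proved in Section \ref{sec:bounds}, and Theorem \ref{thm:bloom} in Section \ref{sec:bloom}.

\subsection{Function spaces and weights}
A rectangle is a product $R=I_1\times\dots\times I_m$ of open axis-parallel cubes $I_i\subset\R^{d_i}$, and $\M f=\sup_R\ave{\abs{f}}_R1_R$. A Banach function space is a complete normed ideal $X\subset L^1_{\loc}$ that has the Fatou property and contains every $1_R$. Then $X'$ is such a space too, and $X''=X$ isometrically; see \cite{LN}.

For $p\in(0,\infty]^m$ we write $L^p=L^{p_1}_{x_1}\cdots L^{p_m}_{x_m}$, the norm in $x_m$ being taken first. Operations and inequalities between exponent tuples are meant coordinatewise. For $p\in[1,\infty)^m$ the dual of $L^p$ is $L^{p'}$ \cite{BP}. For $p\in(1,\infty)^m$ the space $L^p$ is admissible \cite{Bagby}.

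The classes $A_p$ are defined with rectangles, and for scalar $p$ we let $L^p(w)=L^p(w\ud x)$. In particular
\[
[w]_{A_2}=\sup_R\fint_R\fint_R\frac{w(x)}{w(y)}\ud x\ud y.
\]
We use three standard facts; see \cite[Chapter IV]{GR}. If $1<p<\infty$ and $w\in A_p$, then $L^p(w)$ is admissible, and $A_2\subset A_p$ for $p\ge2$. The class $A_2$ is closed under inverses and weighted geometric means. If $w\in A_2$, then $w^{1+\delta}\in A_2$ for all small $\delta>0$. The constants in these statements depend on $w$ only through an upper bound for its characteristic.

\subsection{Operators and commutators}
\begin{defn}\label{def:A2}
A bounded linear operator $T$ on $L^2(\R^d)$ is \emph{$A_2$-bounded} if there is an increasing function $\Psi$ such that
\[
\Norm{Tf}{L^2(w)}\le\Psi([w]_{A_2})\Norm{f}{L^2(w)}
\]
for all $w\in A_2$ and all bounded $f$ of bounded support.
\end{defn}

\begin{defn}\label{def:nd}
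The operator $T$ is \emph{non-degenerate} if for every $\eps>0$ there is $A\ge1$ with the following property. For each rectangle $R$ there are a translate $\wt R\subset AR$ of $R$, a function $K\in L^1(R\times\wt R)$ and a number $\kappa$ with $\abs{\kappa}\ge(A\abs{R})^{-1}$, such that
\[
\ave{Tf,g}=\int_R\int_{\wt R}K(x,y)f(y)g(x)\ud y\ud x
\]
for bounded $f$ and $g$ vanishing outside $\wt R$ and $R$, respectively, and
\begin{equation}\label{eq:nd}
\fint_{\wt R}\abs{K(x,y')-\kappa}\ud y'\le\eps\abs{\kappa},\qquad
\fint_R\abs{K(x',y)-\kappa}\ud x'\le\eps\abs{\kappa}
\end{equation}
for almost all $x\in R$ and $y\in\wt R$.
\end{defn}

Bi-parameter Calder\'on--Zygmund operators are understood as in \cite[Section 1]{Oik}. They are $A_2$-bounded by a theorem of R.~Fefferman \cite{Fef}; see also \cite{HPW}. On functions whose supports are separated in both parameters they are given by a kernel with
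\[
\abs{K(x,y)}\lesssim\abs{x_1-y_1}^{-d_1}\abs{x_2-y_2}^{-d_2}.
\]
Moving $x_i$ or $y_i$ by a distance $\rho\le\abs{x_i-y_i}/2$ changes $K$ by at most $(\rho/\abs{x_i-y_i})^\delta$ times this bound, for some $\delta>0$. Non-degeneracy in \cite{Oik} means that for all $x$ and all $\rho_1,\rho_2>0$ some $y$ with $\abs{x_i-y_i}>\rho_i$ satisfies $\abs{K(x,y)}\gtrsim\rho_1^{-d_1}\rho_2^{-d_2}$.

This implies Definition \ref{def:nd}, as in \cite[Section 2]{Oik}. Let $x$ be the centre of $R$, take $\rho_i=L\diam I_i$ with $L$ large, centre $\wt R$ at $y$, and put $\kappa=K(x,y)$. The size bound forces $\abs{x_i-y_i}\sim\rho_i$, and the regularity gives $\abs{K-\kappa}\lesssim L^{-\delta}\abs{\kappa}$ on $R\times\wt R$. Examples with any number of parameters are the tensor products $T_1\otimes\dots\otimes T_m$ of one-parameter operators satisfying the two definitions, such as Riesz transforms. Both properties pass to tensor products by Fubini's theorem.

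For measurable $b$, let $\calF_b$ be the space of bounded functions of bounded support that vanish outside $\{\abs{b}\le n\}$ for some $n$. We set
\begin{equation}\label{eq:def}
T^k_bf=\sum_{j=0}^k(-1)^j\binom kjb^{k-j}T(b^jf),\qquad f\in\calF_b,
\end{equation}
and let $\Norm{T^k_b}{X\to Y}$ be the best constant in $\Norm{T^k_bf}{Y}\le C\Norm{f}{X}$ on $\calF_b$. Since $Y''=Y$, it can be computed from the pairings $\ave{T^k_bf,g}$ with $f,g\in\calF_b$. If $b\in L^\infty_{\loc}$, then $\calF_b$ consists of all bounded functions of bounded support. More generally, if $T$ is bounded on $L^u$ and $b^k\in L^u_{\loc}$ for some $1<u<\infty$, the estimate extends to all such functions by the Fatou property.

\subsection{Basic notation}
We write $\ave{f}_R=\fint_Rf$ and $\ave{f,g}=\int fg$. The concentric dilate of $R$ is $AR$, and $\ell(I)$ is the side-length of a cube. We often use that $\osc(b;R)\le2\fint_R\abs{b-c}$ for all $c\in\C$. Functions that agree almost everywhere are identified. The seminorm $\Norm{\beta}{\dot C^{0,\gamma}}=\sup_{x\ne y}\abs{\beta(x)-\beta(y)}/\abs{x-y}^\gamma$ is used for all $\gamma>0$; for $\gamma>1$ it is finite only for constants. Implicit constants may depend on $d$, $k$, $T$, the exponents, and the norms of $\M$ on the spaces involved, but never on $b$.

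\section{Testing the oscillation over rectangles}\label{sec:test}

\subsection{Sparse collections}
A countable collection $\mathscr S$ of rectangles is \emph{sparse} if there are disjoint sets $E_R\subset R$, $R\in\mathscr S$, with $\abs{E_R}\ge\abs{R}/2$. The first two lemmas are standard.

\begin{lem}\label{lem:sparse}
If $X$ is admissible, $\mathscr S$ is sparse and $A\ge1$, then
\[
\BNorm{\sum_{R\in\mathscr S}\ave{\abs{f}}_R1_{AR}}{X}\lesssim A^d\Norm{f}{X}.
\]
\end{lem}
\begin{proof}
For $g\in X'$ we have
\[
\sum_{R\in\mathscr S}\ave{\abs{f}}_R\int_{AR}\abs{g}\le2A^d\sum_{R\in\mathscr S}\int_{E_R}\M f\,\M g\le2A^d\Norm{\M f}{X}\Norm{\M g}{X'}.\qedhere
\]
\end{proof}

The dyadic subrectangles of $R$ are $R$ itself and the rectangles obtained from it by repeatedly bisecting all sides at once.

\begin{lem}\label{lem:JN}
Let $X$ be admissible, $u\in L^1(R)$ and $h\ge0$. If $\osc(u;P)\le\ave{h}_P$ for all dyadic subrectangles $P$ of $R$, then
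\[
\Norm{(u-\ave{u}_R)1_R}{X}\lesssim\Norm{h1_R}{X}.
\]
\end{lem}
\begin{proof}
We use the stopping argument of \cite[Lemma 5.1]{LOR}. The maximal dyadic subrectangles $P_j$ on which the average of $\abs{u-\ave{u}_R}$ exceeds $2\osc(u;R)$ cover at most half of $R$, and
\[
\abs{u-\ave{u}_R}1_R\le2^{d+1}\osc(u;R)1_R+\sum_j\abs{u-\ave{u}_{P_j}}1_{P_j}.
\]
Iteration gives a sparse collection $\mathscr S$ of dyadic subrectangles with
\[
\abs{u-\ave{u}_R}1_R\lesssim\sum_{P\in\mathscr S}\osc(u;P)1_P\le\sum_{P\in\mathscr S}\ave{h1_R}_P1_P,
\]
and Lemma \ref{lem:sparse} applies.
\end{proof}

For $b\in L^1_{\loc}$ let $\calS_k(b;X,Y)$ be the best constant $C$ such that
\[
\sum_{R\in\mathscr S}\osc(b;R)^k\ave{\abs{f}}_R\ave{\abs{g}}_R\abs{R}\le C\Norm{f}{X}\Norm{g}{Y'}
\]
for all $f$, $g$ and all finite sparse collections $\mathscr S$.

\begin{prop}\label{prop:model}
If $X$ and $Y$ are admissible and $b\in L^1_{\loc}$, then
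\[
\calO_k(b;X\cdot Y')\sim\calS_k(b;X,Y)\sim\Norm{\M_{b,k}}{X\to Y}\sim\Norm{\M_{b,k}}{Y'\to X'}.
\]
\end{prop}
\begin{proof}
Put $a_R=\osc(b;R)^k$. As $\calS_k(b;X,Y)=\calS_k(b;Y',X')$, it is enough to show that $\calO_k\le\Norm{\M_{b,k}}{X\to Y}\lesssim\calS_k\lesssim\calO_k$.

Let $F=\sum_Rc_R1_R\le fg$ with $0\le f\in X$ and $0\le g\in Y'$. If $c_R>0$, then $f>0$ on $R$ and $1\le\ave{f}_R\ave{1/f}_R$. Since $a_R\ave{f}_R\le\M_{b,k}f$ on $R$, we get $a_R\abs{R}\le\int_R(\M_{b,k}f)/f$. Therefore
\[
\sum_Rc_R\abs{R}a_R\le\int_{\{F>0\}}\frac Ff\,\M_{b,k}f\le\int g\,\M_{b,k}f\le\Norm{\M_{b,k}}{X\to Y}\Norm{f}{X}\Norm{g}{Y'},
\]
which is the first inequality.

For the second we use a selection of C\'ordoba--Fefferman type \cite{CF}. Rectangles are open, so the supremum defining $\M_{b,k}f$ equals that over a countable family. By the Fatou property it suffices to treat a finite family $R_1,\dots,R_n$, which we order so that $\gamma_j=a_{R_j}\ave{\abs{f}}_{R_j}$ is non-increasing. Going through the list, let $E_j$ be the part of $R_j$ not covered by the rectangles kept so far, and keep $R_j$ if $\abs{E_j}\ge\abs{R_j}/2$. The kept rectangles form a sparse collection. Let $G$ be the sum of $\gamma_j1_{E_j}$ over the kept indices.

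For every $j$, the kept rectangles with index at most $j$ cover at least half of $R_j$, and $G\ge\gamma_j$ on their union. Hence $\max_j\gamma_j1_{R_j}\le2\M G$. Also $\int G\abs{g}\le\calS_k\Norm{f}{X}\Norm{g}{Y'}$ for all $g\in Y'$. Thus $\Norm{\M G}{Y}\lesssim\Norm{G}{Y}\le\calS_k\Norm{f}{X}$.

For the third inequality take $c_R=\ave{\abs{f}}_R\ave{\abs{g}}_R$ for $R\in\mathscr S$. Then
\[
\sum_{R\in\mathscr S}c_R1_R\le\M f\cdot\sum_{R\in\mathscr S}\ave{\abs{g}}_R1_R,
\]
and by Lemma \ref{lem:sparse} the norm of this function in $X\cdot Y'$ is $\lesssim\Norm{f}{X}\Norm{g}{Y'}$.
\end{proof}

\subsection{A finite rank argument}
The kernel $(b(x)-b(y))^k$ has rank at most $k+1$. For this reason its $L^1$ norm can be detected with one pair of bounded test functions.

\begin{lem}\label{lem:test}
Let $T$ be non-degenerate, let $b$ be measurable, and suppose that $\Norm{T^k_b}{X\to Y}<\infty$. Then $b\in L^k_{\loc}$. Moreover, there is $A=A(T,k)$ such that for every rectangle $R$ there are $\varphi_R,\psi_R\in\calF_b$ with $\abs{\varphi_R},\abs{\psi_R}\le1_{AR}$ and
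\[
\abs{R}\osc(b;R)^k\lesssim\ave{T^k_b\varphi_R,\psi_R}.
\]
\end{lem}
\begin{proof}
Apply Definition \ref{def:nd} with $\eps=(4(k+1)3^k)^{-1}$. Let $E=R\cap\{\abs{b}\le n\}$ and $F=\wt R\cap\{\abs{b}\le n\}$, with $n$ so large that both sets have measure at least $\abs{R}/2$. Put
\[
B(x,y)=(b(x)-b(y))^k,\qquad D_n=\int_E\int_F\abs{B(x,y)}\ud y\ud x<\infty.
\]
Each $B(x,\cdot)$ lies in the span of $1,b,\dots,b^k$ in $L^1(F)$. By Auerbach's lemma this span has a basis of unit vectors whose coordinate functionals have norm one. By the Hahn--Banach theorem these functionals are given by at most $k+1$ functions $\varphi_j$ with $\abs{\varphi_j}\le1_F$. Hence $\Norm{B(x,\cdot)}{L^1(F)}\le\sum_j\abs{\ave{B(x,\cdot),\varphi_j}}$. We integrate over $E$, let $\varphi$ be the $\varphi_j$ that gives the largest term, and choose $\abs{\psi}\le1_E$ so that
\begin{equation}\label{eq:rank}
\int_E\int_FB(x,y)\varphi(y)\psi(x)\ud y\ud x\ge\frac{D_n}{k+1}.
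\end{equation}

Next, write $b(x)-b(y)=(b(x)-b(y'))+(b(y')-b(x'))+(b(x')-b(y))$ and average over $x'\in E$ and $y'\in F$. This gives
\[
\abs{B(x,y)}\le3^{k-1}\Big(\fint_F\abs{B(x,y')}\ud y'+\frac{D_n}{\abs{E}\abs{F}}+\fint_E\abs{B(x',y)}\ud x'\Big).
\]
By \eqref{eq:nd}, each of the three terms in the bracket has integral at most $2\eps\abs{\kappa}D_n$ against $\abs{K-\kappa}$ over $E\times F$. Combining this with \eqref{eq:rank},
\[
\abs{\ave{T^k_b\varphi,\psi}}=\Big|\int_E\int_FBK\varphi\psi\Big|\ge\abs{\kappa}D_n\Big(\frac1{k+1}-2\cdot3^k\eps\Big)\ge\frac{D_n}{2(k+1)A\abs{R}}.
\]
The left side is at most $\Norm{T^k_b}{X\to Y}\Norm{1_{AR}}{X}\Norm{1_{AR}}{Y'}$ for every $n$. So $D=\int_R\int_{\wt R}\abs{B}=\lim_nD_n$ is finite, and $b\in L^k(R)$. Finally, $\osc(b;R)^k\le2^k\fint_R\abs{B(x,y)}\ud x$ for every $y$, whence $\abs{R}^2\osc(b;R)^k\le2^kD$. It remains to fix $n$ with $D_n\ge D/2$ and to multiply $\psi$ by a unimodular constant.
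\end{proof}

\section{Upper and lower bounds}\label{sec:bounds}
We first prove Theorem \ref{thm:main}, using Theorem \ref{thm:bloom}, and then evaluate the formula case by case.

\subsection{General spaces}
\begin{proof}[Proof of Theorem \ref{thm:main}, lower bound]
Suppose that $N=\Norm{T^k_b}{X\to Y}$ is finite. Let $\mathscr S$ be finite and sparse, let $f\in X$ and $g\in Y'$, and let $\eps_R$ be independent random signs. By Lemmas \ref{lem:test} and \ref{lem:sparse},
\begin{align*}
\sum_{R\in\mathscr S}\osc(b;R)^k\ave{\abs{f}}_R\ave{\abs{g}}_R\abs{R}
&\lesssim\E\Big\langle T^k_b\sum_{R\in\mathscr S}\eps_R\ave{\abs{f}}_R\varphi_R,\sum_{R\in\mathscr S}\eps_R\ave{\abs{g}}_R\psi_R\Big\rangle\\
&\le N\BNorm{\sum_{R\in\mathscr S}\ave{\abs{f}}_R1_{AR}}{X}\BNorm{\sum_{R\in\mathscr S}\ave{\abs{g}}_R1_{AR}}{Y'}\\
&\lesssim N\Norm{f}{X}\Norm{g}{Y'}.
\end{align*}
Thus $\calS_k(b;X,Y)\lesssim N$, and Proposition \ref{prop:model} completes the proof.
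\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, upper bound]
We may assume that $b$ is not constant. By Proposition \ref{prop:model} and homogeneity, it suffices to prove $\Norm{T^k_b}{X\to Y}\lesssim1$ when $\M_{b,k}$ has norm at most one both from $X$ to $Y$ and from $Y'$ to $X'$.

We use the Rubio de Francia algorithm; see \cite{CMP}. For admissible $Z$ and $0\ne h\in Z$, put
\[
\calR_Zh=\sum_{n=0}^\infty\frac{\M^n\abs{h}}{(2\Norm{\M}{Z\to Z})^n}.
\]
This function is positive and satisfies $\abs{h}\le\calR_Zh$, $\Norm{\calR_Zh}{Z}\le2\Norm{h}{Z}$ and $\M\calR_Zh\lesssim\calR_Zh$. Given $f,g\in\calF_b$ with $\Norm{f}{X}=\Norm{g}{Y'}=1$, define
\[
u=\calR_Xf,\qquad v=\calR_{Y'}g,\qquad U=\calR_Y(\M_{b,k}u),\qquad V=\calR_{X'}(\M_{b,k}v),
\]
and set $\mu=V/u$ and $\lambda=v/U$.

On a rectangle $R$ we have $u\gtrsim\ave{u}_R$ and $V\gtrsim\ave{V}_R$. So $\ave{V/u}_R\ave{u/V}_R\lesssim1$, that is, $[\mu]_{A_2}\lesssim1$. In the same way $[\lambda]_{A_2}\lesssim1$. Moreover,
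\[
\Norm{f}{L^2(\mu)}^2\le\int uV\le8,\qquad\Norm{g}{L^2(\lambda^{-1})}^2\le\int vU\le8.
\]
On $R$ we also have $U\ge\osc(b;R)^k\ave{u}_R$ and $V\ge\osc(b;R)^k\ave{v}_R$. Hence $\nu=(\mu/\lambda)^{1/(2k)}$ satisfies
\[
\nu=\Big(\frac{UV}{uv}\Big)^{1/(2k)}\ge\osc(b;R)\Big(\frac{\ave{u}_R\ave{v}_R}{uv}\Big)^{1/(2k)}\quad\text{on }R.
\]
The function $(\xi,\eta)\mapsto(\xi\eta)^{-1/(2k)}$ is convex on $(0,\infty)^2$, so Jensen's inequality gives $\ave{\nu}_R\ge\osc(b;R)$. Thus $\Norm{b}{\bmo(\nu)}\le1$, and Theorem \ref{thm:bloom} yields $\abs{\ave{T^k_bf,g}}\lesssim1$.
\end{proof}

\subsection{Mixed norms, and the case $p\le q$}
For the rest of this section $T$ is as in Theorem \ref{thm:main} and $p,q\in(1,\infty)^m$. For a positive function $\sigma$ write $\Norm{f}{L^p_\sigma}=\Norm{f\sigma}{L^p}$. We assume that $L^p_\sigma$ and $L^q_\tau$ are admissible and put
\[
N=\Norm{T^k_b}{L^p_\sigma\to L^q_\tau},\qquad\frac1t=\frac1p+\frac1{q'}.
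\]

We recall how mixed norms factor. Let $u,v,s\in(0,\infty)^m$ with $1/s=1/u+1/v$. Then every $0\le F\in L^s$ can be written as
\begin{equation}\label{eq:factor}
F=\varphi\psi,\qquad\varphi,\psi\ge0,\qquad\Norm{\varphi}{L^u}\le1,\qquad\Norm{\psi}{L^v}\le\Norm{F}{L^s}.
\end{equation}
Indeed, let $F_m=F$ and $F_{i-1}=\Norm{F_i}{L^{s_i}_{x_i}}$, so that $F_0=\Norm{F}{L^s}$. With $0/0=0$, take $\varphi=\prod_i(F_i/F_{i-1})^{s_i/u_i}$ and $\psi=F_0\prod_i(F_i/F_{i-1})^{s_i/v_i}$.

Together with H\"older's inequality this shows that $L^p_\sigma\cdot(L^q_\tau)'=L^t_{\sigma/\tau}$ isometrically. So Theorem \ref{thm:main} reads
\begin{equation}\label{eq:mixed}
N\sim\sup\frac{\sum_Rc_R\abs{R}\osc(b;R)^k}{\Norm{\sum_Rc_R1_R}{L^t_{\sigma/\tau}}}.
\end{equation}

\begin{prop}\label{prop:sub}
If $p\le q$, then
\[
N\sim\sup_R\frac{\abs{R}\osc(b;R)^k}{\Norm{1_R\sigma/\tau}{L^t}}.
\]
The lower bound holds for all $p$ and $q$.
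\end{prop}
\begin{proof}
For the lower bound use one rectangle in \eqref{eq:mixed}. If $p\le q$, then all $t_i\le1$. The reverse Minkowski inequality, applied in each variable, gives $\Norm{\sum_Rc_R1_R}{L^t_{\sigma/\tau}}\ge\sum_Rc_R\Norm{1_R}{L^t_{\sigma/\tau}}$, and the upper bound follows.
\end{proof}

\subsection{The case $p\ge q$}
Call a function $h\ge0$ a \emph{majorant} of $b$ if $\osc(b;R)\le\ave{h}_R$ for all rectangles $R$.

\begin{prop}\label{prop:super}
Let $p\ge q$, define $r\in(1,\infty]^m$ by $1/r=1/q-1/p$, and put $\nu=(\sigma/\tau)^{1/k}$. Then
\[
N^{1/k}\sim\inf\big\{\Norm{h/\nu}{L^{kr}}:\ h\text{ is a majorant of }b\big\}.
\]
In particular, $N^{1/k}\sim\Norm{b}{\bmo(\nu)}$ if $p=q$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:main} we may replace $N$ by $N_0=\Norm{\M_{b,k}}{L^p_\sigma\to L^q_\tau}$. If $h$ is a majorant, then
\[
\osc(b;R)^k\ave{\abs{f}}_R\le\ave{h^k}_R\ave{\abs{f}}_R\le\ave{h^k\M f}_R,
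\]
so $\M_{b,k}f\le\M(h^k\M f)$. H\"older's inequality gives $N_0\lesssim\Norm{h/\nu}{L^{kr}}^k$.

Conversely, let $N_0<\infty$ and $s=(kr)'\in[1,\infty)^m$, so that $1/s=1/(kp)+1/(kq)'$. Let $Z$ be the space of real functions in $L^s_\nu$. It contains every $1_R$, because $1_R\nu\in L^{kt}$ and $kt\ge s$. For a finitely supported family $c=(c_R)$ with $c_R\ge0$, put
\[
F_c=\sum_Rc_R1_R,\qquad\omega(c)=\sum_Rc_R\abs{R}\osc(b;R).
\]
We claim that
\begin{equation}\label{eq:claim}
\omega(c)\le N_0^{1/k}\Norm{F_c}{Z}.
\end{equation}
By \eqref{eq:factor} we can write $F_c\nu=\varphi\psi$ with $\Norm{\varphi}{L^{kp}}\le1$ and $\Norm{\psi}{L^{(kq)'}}\le\Norm{F_c}{Z}$. Let $f=\varphi^k/\sigma$, so that $\Norm{f}{L^p_\sigma}\le1$ and $F_c=(f\tau)^{1/k}\psi$. If $c_R>0$, then $f>0$ on $R$, and $\ave{f}_R^{-1/k}\le\ave{f^{-1/k}}_R$ by Jensen's inequality. Hence $\abs{R}\osc(b;R)\le\int_R(\M_{b,k}f/f)^{1/k}$. Summing,
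\[
\omega(c)\le\int(\tau\M_{b,k}f)^{1/k}\psi\le\Norm{\M_{b,k}f}{L^q_\tau}^{1/k}\Norm{\psi}{L^{(kq)'}},
\]
which proves \eqref{eq:claim}.

Now define
\[
\rho(G)=\inf_c\big(N_0^{1/k}\Norm{G+F_c}{Z}-\omega(c)\big),\qquad G\in Z.
\]
By \eqref{eq:claim} we have $\abs{\rho(G)}\le N_0^{1/k}\Norm{G}{Z}$, and $\rho$ is sublinear. The Hahn--Banach theorem gives a linear functional $\Lambda\le\rho$. It has norm at most $N_0^{1/k}$, so $\Lambda(G)=\int Gh$ with $\Norm{h/\nu}{L^{kr}}\le N_0^{1/k}$. Since $\Lambda(-1_R)\le\rho(-1_R)\le-\abs{R}\osc(b;R)$, the function $\abs{h}$ is a majorant.
\end{proof}

From here on $\sigma=\tau=1$. If the parameters are split into two groups, with $x=(x',x'')$ and $R=R'\times R''$, then
\begin{equation}\label{eq:slice}
\fint_{R'}\osc(b(x',\cdot);R'')\ud x'\le2\osc(b;R),
\end{equation}
as one sees by comparing each slice with the constant $\ave{b}_R$.

\subsection{The cases with $p_i<q_i$ for some $i$}
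The argument here follows \cite{Oik}, with the upper bound now supplied by Proposition \ref{prop:sub}.

\begin{prop}\label{prop:holder}
Suppose that $p_i<q_i$. If $p_j\ne q_j$ for some $j\ne i$, then $N<\infty$ if and only if $b$ is constant. Otherwise $N<\infty$ if and only if $b(x)=\beta(x_i)$ with $\beta\in\dot C^{0,\alpha_i/k}$, where $\alpha_i=d_i(1/p_i-1/q_i)$, and then $N^{1/k}\sim\Norm{\beta}{\dot C^{0,\alpha_i/k}}$.
\end{prop}
\begin{proof}
If $N<\infty$, Proposition \ref{prop:sub} gives
\begin{equation}\label{eq:single}
\osc(b;R)^k\lesssim N\prod_j\abs{I_j}^{1/p_j-1/q_j}.
\end{equation}
Use \eqref{eq:slice} with $x'=x_i$ and let $I_i$ shrink to a point. By Lebesgue's differentiation theorem, $b(x_i,\cdot)$ is constant on $R''$ for almost every $x_i$. Letting $R''$ exhaust the space along a sequence, we get $b(x)=\beta(x_i)$. The left side of \eqref{eq:single} now equals $\osc(\beta;I_i)^k$.

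If $p_j\ne q_j$ for some $j\ne i$, we let $\abs{I_j}$ tend to zero or to infinity and find that $\beta$ is constant. Otherwise $p\le q$. For $b(x)=\beta(x_i)$, Proposition \ref{prop:sub} then gives $N^{1/k}\sim\sup_I\ell(I)^{-\alpha_i/k}\osc(\beta;I)$, and this is comparable to the H\"older seminorm \cite{Meyers}.
\end{proof}

\subsection{The cases with $p\ge q$ and $p_m>q_m$}
\begin{prop}\label{prop:lebesgue}
If $p\ge q$ and $p_m>q_m$, then $N^{1/k}\sim\inf_{c\in\C}\Norm{b-c}{L^{kr}}$.
\end{prop}
\begin{proof}
Put $s=kr$, so that $1<s_m<\infty$. Since $2\abs{b-c}$ is a majorant, Proposition \ref{prop:super} gives the upper bound. For the lower bound, let $h\in L^s$ be a majorant. We must find $c$ with $\Norm{b-c}{L^s}\lesssim\Norm{h}{L^s}$. Write $x=(x',x_m)$, where $x'$ is absent if $m=1$, and let
\[
J_n=(-2^n,2^n)^{d_m},\qquad\beta_n(x')=\ave{b(x',\cdot)}_{J_n},\qquad H(x')=\Norm{h(x',\cdot)}{L^{s_m}}.
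\]
The functions $\beta_n$ and $H$ are locally integrable.

By \eqref{eq:slice} and Lebesgue's differentiation theorem, for almost every $x'$ we have $\osc(b(x',\cdot);J)\le2\ave{h(x',\cdot)}_J$ for all of the countably many dyadic subcubes $J$ of the cubes $J_n$. Lemma \ref{lem:JN}, applied in $L^{s_m}(\R^{d_m})$, gives
\begin{equation}\label{eq:inner}
\Norm{(b(x',\cdot)-\beta_n(x'))1_{J_n}}{L^{s_m}}\lesssim H(x').
\end{equation}
It follows that $\abs{\beta_{n+1}-\beta_n}\lesssim\abs{J_n}^{-1/s_m}H$. So $\beta_n$ converges almost everywhere and in $L^1_{\loc}$ to a function $\beta$. For every rectangle $R'$ in the variable $x'$,
\[
\osc(\beta_n;R')\le\osc(b;R'\times J_n)\le\ave{h}_{R'\times J_n}\le\abs{J_n}^{-1/s_m}\ave{H}_{R'}\to0.
\]
Thus $\beta$ is a constant $c$. Fatou's lemma in \eqref{eq:inner} gives $\Norm{b(x',\cdot)-c}{L^{s_m}}\lesssim H(x')$, and we take the norm in the remaining variables.
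\end{proof}

\subsection{The case $p_1>q_1$ and $p_2=q_2$}
Here $m=2$.

\begin{prop}\label{prop:sharp}
If $p_1>q_1$ and $p_2=q_2$, then $N^{1/k}\sim\Norm{b^\sharp}{L^{kr_1}(\R^{d_1})}$.
\end{prop}
\begin{proof}
We apply Proposition \ref{prop:super} with $r=(r_1,\infty)$. The function $h(x_1,x_2)=b^\sharp(x_1)$ is a majorant, which gives the upper bound. If $h$ is any majorant and $H(x_1)=\Norm{h(x_1,\cdot)}{L^\infty}$, then $\osc(b;I\times J)\le\ave{H}_I$. So $b^\sharp$ is dominated by the Hardy--Littlewood maximal function of $H$, and $\Norm{b^\sharp}{L^{kr_1}}\lesssim\Norm{h}{L^{kr_1}_{x_1}L^\infty_{x_2}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:table}]
Proposition \ref{prop:holder} gives the first row and the first column. The central entry is Proposition \ref{prop:super} with $p=q$. Proposition \ref{prop:lebesgue} gives the last two entries of the bottom row, and Proposition \ref{prop:sharp} the remaining one.
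\end{proof}

We now show that neither inequality in \eqref{eq:gap} can be reversed.

\begin{prop}\label{prop:strict}
Let $1<s<\infty$.
\begin{enumerate}
\item There is $b$ with $b^\sharp\in L^s$ and $\Norm{b-c}{L^s_{x_1}L^\infty_{x_2}}=\infty$ for all $c\in\C$.
\item There is $b\in L^\infty_{x_2}L^s_{x_1}$ with $b^\sharp\notin L^s$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\xi$ and $\eta$ be the first coordinates of $x_1$ and $x_2$.

(1) Let $L(u)=\log^+(1/\abs{u})$, which belongs to $L^1(\R)\cap\BMO(\R)$, and put $B(x)=L(\xi-\eta)$. Consider $I\times J$ with normalized measure, and let $\ell=\max(\ell(I),\ell(J))$. The distribution of $\xi-\eta$ lives on an interval of length $2\ell$ and has density at most $1/\ell$. Hence
\[
\osc(B;I\times J)\lesssim1,\qquad\ave{B}_{I\times J}\lesssim1/\ell(I).
\]
Let $\varphi\ne0$ be a Lipschitz function supported in the unit ball of $\R^{d_1}$, and put $b(x)=\varphi(x_1)B(x)$. Then $b(x_1,\cdot)$ is essentially unbounded whenever $\varphi(x_1)\ne0$.

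If $\ell(I)\le1$, replacing $\varphi$ by its value at the centre of $I$ gives
\[
\osc(b;I\times J)\lesssim\ell(I)\ave{B}_{I\times J}+\osc(B;I\times J)\lesssim1.
\]
If $\ell(I)>1$, then $\osc(b;I\times J)\le2\ave{\abs{b}}_{I\times J}\lesssim\abs{I}^{-1}$. The oscillation vanishes unless $I$ meets the unit ball. Thus $b^\sharp(x_1)\lesssim(1+\abs{x_1})^{-d_1}$, which is in $L^s$.

(2) Let $b(x)=1_{(0,1)^{d_1}}(x_1-\eta e_1)$, so that $\Norm{b}{L^\infty_{x_2}L^s_{x_1}}=1$. Fix $z\in\R\times(0,1)^{d_1-1}$, with first coordinate $\zeta$. Let $I$ be the cube of side $4$ centred at $z$, and let $J$ be a unit cube on which $\zeta-1<\eta<\zeta$. On $I\times J$ the function $b$ is the indicator of a set of relative measure $4^{-d_1}$. So $b^\sharp(z)\gtrsim1$ on a set of infinite measure.
\end{proof}

\section{Upper bound for a pair of $A_2$ weights}\label{sec:bloom}
It remains to prove Theorem \ref{thm:bloom}. We normalize so that $\osc(b;R)\le\ave{\nu}_R$ for all $R$. In this section implicit constants may also depend on an upper bound for $[\mu]_{A_2}$ and $[\lambda]_{A_2}$.

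\subsection{A family of weights}
Choose $\delta>0$ with $\mu^{1+\delta},\lambda^{1+\delta}\in A_2$, and put
\[
\eps=k\delta,\qquad\theta=2k+2\eps,\qquad\mu_1=\mu\nu^\eps,\qquad\lambda_1=\lambda\nu^{-\eps}.
\]
Then $\mu_1=\nu^\theta\lambda_1$. The weight $\mu_1=\mu^{1+\delta/2}\lambda^{-\delta/2}$ is a weighted geometric mean of $\mu^{1+\delta}$ and $\lambda^{-1-\delta}$. Hence $[\mu_1]_{A_2}\lesssim1$, and likewise $[\lambda_1]_{A_2}\lesssim1$.

\begin{lem}\label{lem:weights}
For every $1$-Lipschitz function $\Phi\colon\C\to[0,\infty)$, the weight
\[
W=\lambda_1\,(\nu+\Phi\circ b)^\theta
\]
satisfies $[W]_{A_2}\lesssim1$, uniformly in $\Phi$.
\end{lem}
\begin{proof}
As $\theta>2$, the spaces $L^\theta(\lambda_1)$ and $L^\theta(\mu_1^{-1})$ are admissible. Lemma \ref{lem:JN} with $h=\nu$ gives the weighted John--Nirenberg inequalities (compare \cite{MW})
\begin{equation}\label{eq:JN}
\fint_R\abs{b-\ave{b}_R}^\theta\lambda_1\lesssim\ave{\mu_1}_R,\qquad
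\fint_R\abs{b-\ave{b}_R}^\theta\mu_1^{-1}\lesssim\ave{\lambda_1^{-1}}_R.
\end{equation}
Since $\Phi$ is nonnegative and $1$-Lipschitz,
\[
\frac{\nu(x)+\Phi(b(x))}{\nu(y)+\Phi(b(y))}\le\frac{\nu(x)+\nu(y)+\abs{b(x)-b(y)}}{\nu(y)}.
\]
Raising this to the power $\theta$ and using $\mu_1=\nu^\theta\lambda_1$, we obtain
\[
\frac{W(x)}{W(y)}\lesssim\frac{\mu_1(x)}{\mu_1(y)}+\frac{\lambda_1(x)}{\lambda_1(y)}
+\big(\abs{b(x)-\ave{b}_R}^\theta+\abs{b(y)-\ave{b}_R}^\theta\big)\frac{\lambda_1(x)}{\mu_1(y)}.
\]
By \eqref{eq:JN}, the average of the right side over $R\times R$ is $\lesssim[\mu_1]_{A_2}+[\lambda_1]_{A_2}$.
\end{proof}

\subsection{Decomposition according to the values of $b$ and $\nu$}
In what follows $P$ and $Q$ are standard half-open dyadic squares in $\C$. Two squares of equal size \emph{touch} if their closures meet. For an integer $i\ge0$ let
\[
E_i(P)=\big\{x\in\R^d:\ b(x)\in P,\ 2^{-i}\ell(P)\le\nu(x)<2^{1-i}\ell(P)\big\}.
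\]
For fixed $i$ these sets are disjoint as $P$ runs over the squares of all sizes.

For $i,j\ge0$, let $\calW_{i,j}$ consist of the pairs $(P,Q)$ of equal size whose parents touch. If both $i\ge1$ and $j\ge1$, we require in addition that $P$ and $Q$ do not touch. In each $\calW_{i,j}$ a given square has at most $36$ partners.

\begin{lem}\label{lem:whitney}
The sets $E_i(P)\times E_j(Q)$, where $i,j\ge0$ and $(P,Q)\in\calW_{i,j}$, partition $\R^d\times\R^d$. Only finitely many of them meet $\Omega\times\Omega$ if $b$, $\nu$ and $1/\nu$ are bounded on $\Omega$.
\end{lem}
\begin{proof}
Fix $x$ and $y$, and let $n_x=\lfloor\log_2\nu(x)\rfloor$ and $n_y=\lfloor\log_2\nu(y)\rfloor$. Let $P_l\ni b(x)$ and $Q_l\ni b(y)$ be the squares of side $2^l$. For squares of side $2^l$ we have $(x,y)\in E_i(P)\times E_j(Q)$ if and only if
\[
l\ge\max(n_x,n_y),\qquad(i,j,P,Q)=(l-n_x,\,l-n_y,\,P_l,\,Q_l).
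\]
The squares $P_l$ and $Q_l$ touch if $2^l>\abs{b(x)-b(y)}$, and once they touch they do so for all larger $l$. So $(P_l,Q_l)\in\calW_{l-n_x,l-n_y}$ for exactly one $l\ge\max(n_x,n_y)$, namely the least one for which $P_{l+1}$ and $Q_{l+1}$ touch. On $\Omega\times\Omega$ the integers $n_x,n_y,l$ and the values of $b$ are bounded, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bloom}]
Let $f,g\in\calF_b$. By \eqref{eq:def} and the $L^2$ boundedness of $T$, the pairing $\ave{T^k_bf,g}$ is the limit of the pairings obtained by restricting $f$ and $g$ to $\{1/n\le\nu\le n\}$. So we may assume that both functions vanish outside such a set. With $f_{j,Q}=1_{E_j(Q)}f$ and $g_{i,P}=1_{E_i(P)}g$, Lemma \ref{lem:whitney} writes $g\otimes f$ as a finite sum of the tensors $g_{i,P}\otimes f_{j,Q}$. By bilinearity,
\begin{equation}\label{eq:sum}
\ave{T^k_bf,g}=\sum_{i,j\ge0}\sum_{(P,Q)\in\calW_{i,j}}\ave{T^k_bf_{j,Q},g_{i,P}}.
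\end{equation}

Fix one term and write $\ell=\ell(P)=\ell(Q)$. Let $W$ be the weight of Lemma \ref{lem:weights} for
\[
\Phi(z)=2^{-j}\ell+\dist(z,Q).
\]
If $c$ is the centre of $Q$, then $\abs{b-c}\le6\ell$ on $E_i(P)\cup E_j(Q)$. We expand $T^k_b=T^k_{b-c}$ by \eqref{eq:def} and apply the $L^2(W)$ bound for $T$ to each of the $k+1$ terms. This gives
\begin{equation}\label{eq:block}
\abs{\ave{T^k_bf_{j,Q},g_{i,P}}}\lesssim\ell^k\Norm{f_{j,Q}}{L^2(W)}\Norm{g_{i,P}}{L^2(W^{-1})}.
\end{equation}

On $E_j(Q)$ we have $\Phi\circ b=2^{-j}\ell\le\nu<2^{1-j}\ell$, and therefore
\[
W\lesssim\lambda_1\nu^\theta=\mu\nu^\eps\lesssim2^{-j\eps}\ell^\eps\mu.
\]
On $E_i(P)$ we have $\nu+\Phi\circ b\ge\ell$. Indeed, $\nu\ge\ell$ if $i=0$, and $\Phi\ge\ell$ if $j=0$. In all other cases $P$ and $Q$ do not touch, so that $\dist(b,Q)\ge\ell$. Hence, on $E_i(P)$,
\[
W\ge\lambda\nu^{-\eps}\ell^\theta\gtrsim2^{i\eps}\ell^{2k+\eps}\lambda.
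\]
When these bounds are inserted in \eqref{eq:block}, the powers of $\ell$ cancel:
\[
\abs{\ave{T^k_bf_{j,Q},g_{i,P}}}\lesssim2^{-(i+j)\eps/2}\Norm{f_{j,Q}}{L^2(\mu)}\Norm{g_{i,P}}{L^2(\lambda^{-1})}.
\]
For fixed $i$ and $j$, the functions $f_{j,Q}$ are disjointly supported, as are the functions $g_{i,P}$, and each square has at most $36$ partners. By the Cauchy--Schwarz inequality, the inner sum in \eqref{eq:sum} is
\[
\lesssim2^{-(i+j)\eps/2}\Norm{f}{L^2(\mu)}\Norm{g}{L^2(\lambda^{-1})}.
\]
Summing over $i$ and $j$ completes the proof.
\end{proof}

\begin{rem}
The hypothesis of Theorem \ref{thm:bloom} cannot be weakened. Suppose that $T$ is bounded on $L^2$ and satisfies the conclusion with $k=1$. For $w\in A_2$ take $\mu=w$, $\lambda=1$ and $b=\nu=w^{1/2}$, so that $\Norm{b}{\bmo(\nu)}\le2$. The identity $w^{1/2}Tf=[b,T]f+T(w^{1/2}f)$ then shows that $T$ is $A_2$-bounded.
\end{rem}

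\end{document}
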